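\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\cc}{\mathsf c}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Partial regularity for the cost $d^p$]{Sharp partial regularity for optimal transport with cost $d^p$, $1<p<2$, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2$. We prove that the optimal map for the cost $d(x,y)^p$ between positive H\"older densities, on $\R^n$ or on a complete Riemannian manifold of any dimension, is a locally bi-Lipschitz homeomorphism outside closed sets of measure zero. Earlier partial regularity theorems leave out the fixed points of the map, where the cost is not twice differentiable. The Lipschitz class is sharp: the set of points near which the map is not $C^1$ can have positive measure.
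\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of the minimizer $T$ in Monge's problem
\begin{equation}\label{monge}
\min\Big\{\int c(x,T(x))\,d\mu:\ T_\#\mu=\nu\Big\},\qquad c=\frac{d^p}{p},\quad 1<p<2 .
\end{equation}
Here $d$ is the distance of a smooth, complete, connected Riemannian manifold $(M,g)$ of dimension $n\ge2$. Throughout, $X,Y\subset M$ are bounded open sets, $0<\alpha<1$, and $\mu,\nu$ are measures of equal finite mass with
\begin{equation}\label{data}
\left\{\begin{array}{ll}
\mu=f_0\mathbf 1_X\,\mathrm{vol},& 0<f_0\in C^{0,\alpha}_{\rm loc}(X),\\[2pt]
\nu=f_1\mathbf 1_Y\,\mathrm{vol},& 0<f_1\in C^{0,\alpha}_{\rm loc}(Y).
\end{array}\right.
\end{equation}
The model case is the cost $|x-y|^p$ on $\R^n$. The minimizer exists and is unique up to null sets \cite{Mc,V}.

Everywhere regularity of optimal maps requires convexity of the target \cite{C} and the condition of Ma, Trudinger and Wang \cite{MTW,Lo}. Without these one looks for \emph{partial regularity}, that is, regularity outside a closed null set. For the quadratic cost this is due to Figalli and Kim \cite{FK}. De Philippis and Figalli \cite{DF} obtained it for nondegenerate $C^2$ costs and for $d^2$ on manifolds. Variational proofs were given in \cite{GO,OPR}.

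The cost in \eqref{monge} is not $C^2$ on the diagonal, so these results do not reach the fixed points of $T$. The closest earlier work is that of Goldman and Koch \cite{GK}, who proved partial regularity for $|x-y|^p$ within the set $\{T(x)\ne x\}$. Koch \cite{K} approximated the displacement, in an integral sense, by means of the $p'$-Laplace equation, and Goldman, Koch and Trevisan \cite{GKT} developed a large-scale regularity theory. Partial regularity on all of $X$ has remained open.

Three observations indicate what can be true. Put $q=p/(p-1)>2$. First, on $\R^n$ the map
$$T(x)=x+|Du|^{q-2}Du$$
is optimal whenever $u$ is smooth, compactly supported and small in $C^2$. Its fixed set can be nowhere dense and of positive measure, so the fixed points cannot be absorbed into the singular set. Second, the Jacobian equation linearizes at the identity to $\Delta_qu=f_0/f_1-1$. A Lipschitz bound for $T$ at a fixed point means that $u$ grows like $r^p=r^{q'}$, which is the critical growth for the $q$-Poisson equation. Third, if $T$ is $C^1$ near a fixed point, then $DT-I$ at that point is a multiple of an orthogonal projection (see Lemma \ref{rigid}). This is too rigid to hold in general.

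The second observation leads to the following recent theorem of Lee and Oh, on which our proof depends.

\begin{thmA}[{\cite[Theorem 1.2]{LO}}]
Let $n\ge2$ and $q>2$. There are $\beta\in(\frac1{q-1},1)$ and $C$, depending only on $n$ and $q$, such that $[Dw]_{C^{0,\beta}(B_{1/2})}\le C\|w\|_{L^\infty(B_1)}$ for every bounded $q$-harmonic function $w$ in $B_1\subset\R^n$.
\end{thmA}

The proof in \cite{LO} is computer-assisted. Proofs without a computer are in \cite{ATU} for $n=2$ and in \cite{34} for $n=3,4$. Our main result is the following.

\begin{thm}\label{main}
Under \eqref{monge} and \eqref{data} there are relatively closed null sets $\Sigma_X\subset X$ and $\Sigma_Y\subset Y$ such that
$$T:X\setminus\Sigma_X\to Y\setminus\Sigma_Y$$
is a locally bi-Lipschitz homeomorphism, of class $C^{1,\alpha}$ near each point that it does not fix. The points $x\in\Sigma_X\cap Y$ for which $(x,x)$ lies in the support of the optimal plan form a set of Hausdorff dimension at most $n-\gamma$, where $\gamma=\gamma(n,p,\alpha)>0$.
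\end{thm}

It follows from an $\eps$-regularity theorem in which the displacement may vanish.

\begin{thm}\label{epsreg}
There are $\eps_0,L>0$ depending only on $n,p,\alpha$, and for each compact $K\subset X\cap Y$ a radius $r_K>0$, with the following property. If $x_0\in K$, $r\le r_K$ and
$$\int_{B_{2r}(x_0)}d(x,T(x))^p\,d\mathrm{vol}\le\eps_0\,r^{n+p},$$
then $T$ is $L$-bi-Lipschitz in $B_{r/32}(x_0)$. The radius $r_K$ depends on the densities only through the H\"older seminorms of $\log f_0$ and $\log f_1$ near $K$.
\end{thm}

In particular, nearby densities produce no singularities, whatever the curvature.

\begin{cor}\label{global}
Let $X=Y=M$ be compact and $\|\log f_i\|_{C^{0,\alpha}(M)}\le A$. There is $\eta=\eta(M,p,\alpha,A)>0$ such that $T$ is a bi-Lipschitz homeomorphism of $M$ whenever $\|f_0-f_1\|_{L^1}\le\eta$.
\end{cor}

Indeed, the minimum in \eqref{monge} is at most $(\operatorname{diam}M)^p\eta$, so Theorem \ref{epsreg} applies at every point, both to $T$ and to its inverse.

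For $p=2$ the optimal map is $C^{1,\alpha}$ outside a closed null set. This fails for every $p\in(1,2)$.

\begin{thm}\label{sharp}
Let $n\ge2$ and $1<p<2$. There are positive H\"older densities on $B_1\subset\R^n$ and a compact set of positive measure, none of whose points has a neighborhood on which $T$ is $C^1$.
\end{thm}

We now describe the argument. Around each point we separate large radii from small ones according to the size of the gradient, a device used for equations of $q$-Laplace type in \cite{Te,AZ,ATU}. At large radii the potential is close to a $q$-harmonic function and Theorem A applies. At small radii the map is close to a translation. The translation may still be much shorter than the radius, so we need a version of the $\eps$-regularity theorem of \cite{DF} that is uniform in this ratio.

Both steps rest on one compactness lemma. Without the Ma--Trudinger--Wang condition a local support of the potential need not be global, and we have no supersolution inequality. We use instead that \emph{both} Kantorovich potentials are subsolutions, together with a contact set estimate of the kind used by Savin \cite{S}.

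\subsection*{Notation}
$B_r(x_0)$ is a geodesic ball, and $B_r$ is the Euclidean ball centered at the origin. In coordinates, $F_0$ and $F_1$ are the densities of $\mu$ and $\nu$ with respect to Lebesgue measure. The optimal map from $\nu$ to $\mu$ is $S$. For a polynomial $P$, $\|P\|$ is its norm in $C^2(B_2)$.

\subsection*{Plan of the paper}
Sections \ref{large} and \ref{small} treat large and small radii. Section \ref{proofs} proves Theorems \ref{main} and \ref{epsreg}, and Section \ref{example} proves Theorem \ref{sharp}. The uniform nondegenerate estimate, Theorem \ref{nondeg}, is proved in the Appendix.

\section{Decay of the potentials at large radii}\label{large}

By Kantorovich duality \cite{V} there are Lipschitz functions $u$ on $\overline X$ and $v$ on $\overline Y$ with
$$u(x)=\max_{\overline Y}\big(-v-c(x,\cdot)\big),\qquad v(y)=\max_{\overline X}\big(-u-c(\cdot,y)\big),$$
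such that the optimal plan is supported in the compact set $\Gamma=\{u+v+c=0\}$. We write $\Gamma(U)=\{y:(x,y)\in\Gamma\text{ for some }x\in U\}$. For $(x,y),(x',y')\in\Gamma$ we have
\begin{equation}\label{mono}
c(x,y)+c(x',y')\le c(x,y')+c(x',y).
\end{equation}
Set $E(x,\xi)=\exp_x(|\xi|^{q-2}\xi^\sharp)$ and $T_\varphi(x)=E(x,d\varphi(x))$. If $\varphi$ is differentiable at $x$, then
\begin{equation}\label{first}
\varphi+c(\cdot,y)\text{ has a local minimum at }x\ \Longrightarrow\ y=T_\varphi(x),\quad|d\varphi(x)|=d(x,y)^{p-1}.
\end{equation}
Indeed, if $e$ is the initial direction of a minimizing geodesic from $x$ to $y\neq x$, then $-d(x,y)^{p-1}e$ is a supergradient of $c(\cdot,y)$ at $x$. If $y=x$, the gradient is zero. In particular $\Gamma(x)=\{T_u(x)\}$ wherever $u$ is differentiable, and $T=T_u$, $S=T_v$ almost everywhere. All statements about $u,T$ have counterparts for $v,S$.

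The \emph{rescaled coordinates} of $B_r(x_0)$ are given by $x\mapsto\exp_{x_0}(rx)$. In them we write $\bar g=r^{-2}g$ and $\bar d=d/r$. We call $B_r(x_0)$ \emph{$\delta$-admissible} if $5r$ is less than the injectivity radius at $x_0$, $B_{5r}(x_0)\Subset X\cap Y$, and for some constant $f_*>0$,
$$\|\bar g-I\|_{C^{10}(B_5)}\le\delta^2,\qquad\|\log(f_i/f_*)\|_{C^{0,\alpha}(B_5)}\le\delta^2\quad(i=0,1).$$
Smaller concentric balls are then $\delta$-admissible too. We call $B_r(x_0)$ \emph{$\delta$-flat} if for some constant $m$,
$$|u-m|\le\delta^{p-1}r^p\quad\text{and}\quad|v+m|\le\delta^{p-1}r^p\quad\text{in }B_r(x_0).$$
This section proves the following alternative.

\begin{prop}\label{alt}
Given $\kappa\in(0,1)$, there are $\theta\in(0,\frac18)$ and $\delta_0>0$, depending only on $n,p,\kappa$, such that the following holds. If $\delta\le\delta_0$ and $B_r(x_0)$ is $\delta$-admissible and $\delta$-flat, then for $s=\theta r$ either
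\begin{enumerate}
\item[(i)] $B_s(x_0)$ is $\delta$-flat, or
\item[(ii)] there are $\lambda\in[2^{1-q}\delta,\kappa]$, $m\in\R$ and a unit vector $e$ such that, in the rescaled coordinates of $B_s(x_0)$,
\begin{equation}\label{tilt}
\Big|\frac{u-m}{\lambda^{p-1}s^p}-e\cdot x\Big|\le\kappa,\qquad\Big|\frac{v+m}{\lambda^{p-1}s^p}+e\cdot x\Big|\le\kappa\qquad\text{in }B_4 .
\end{equation}
\end{enumerate}
\end{prop}

We begin with the subsolution property. Since $q>2$, the map $T_\varphi$ is $C^1$ when $\varphi$ is $C^2$.

\begin{lem}\label{sub}
If $\varphi\in C^2$ touches $u$ from above at $x_0\in X$ and $T_\varphi(x_0)\in Y$, then in any coordinates
$$F_1(T_\varphi(x_0))\,|\det DT_\varphi(x_0)|\ge F_0(x_0).$$
\end{lem}

\begin{proof}
Add $|x-x_0|^4$ to $\varphi$ and work in a small ball. The open sets $U_t=\{u>\varphi-t\}$ shrink to $x_0$ as $t\downarrow0$. Let $(x,y)\in\Gamma$ with $x\in U_t$. The function $\varphi+c(\cdot,y)+v(y)$ is less than $t$ at $x$ and at least $t$ on $\partial U_t$. So it has a local minimum in $U_t$, and $y\in T_\varphi(U_t)$ by \eqref{first}. Hence
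$$\int_{U_t}F_0\le\nu(T_\varphi(U_t))\le\int_{U_t}F_1(T_\varphi)\,|\det DT_\varphi| .$$
Divide by $|U_t|$ and let $t\to0$.
\end{proof}

Next let $H(\xi)$ be either $|\xi|^q/q$ or $\frac12a\xi\cdot\xi$ with $a$ symmetric and positive definite, and put $\mathcal L\varphi=\tr(D^2H(D\varphi)D^2\varphi)$. We call a sequence $w_k\in C(\overline B_1)$ an \emph{asymptotic subsolution} if the following holds for all $R<1$ and $A,\eta>0$, once $k$ is large. Whenever $\varphi\in C^2$ touches $w_k$ from above at a point of $B_R$ where
\begin{equation}\label{test}
|D\varphi|+|D^2H(D\varphi)D^2\varphi|\le A,
\end{equation}
we have $\mathcal L\varphi\ge-\eta$ at that point.

\begin{lem}\label{compact}
Let $w_k,w_k'$ be asymptotic subsolutions with $|w_k|,|w_k'|\le1$ and $w_k+w_k'\ge0$. Suppose there are $R_k\to1$ and Borel maps $\Theta_k:B_{R_k}\to B_1$ with
$$\sup|\Theta_k-\id|\to0,\qquad w_k+w_k'\circ\Theta_k\le0\ \text{ a.e.},$$
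and $|\Theta_k^{-1}(Z)|\le C|Z|$ for all Borel sets $Z$. Then, along a subsequence, $w_k\to w$ and $w'_k\to-w$ locally uniformly in $B_1$, where $w$ is a weak solution of $\operatorname{div}DH(Dw)=0$.
\end{lem}

\begin{proof}
\emph{Step 1. The upper contact sets have almost full measure.} Let $\tilde w_k\ge w_k$ be a quadratic sup-convolution of $w_k$, with parameter tending to zero so fast that $\tilde w_k-w_k\le1/k$. These functions are semiconvex, bounded by $1$, and still form an asymptotic subsolution.

Let $h(x)=\tau H^*(x/\tau)$, where $H^*$ is the Legendre transform. Fix $R<1$ and take $\tau$ so small that $h(x)>2$ for $|x|\ge(1-R)/2$. For $z\in\overline B_R$ put
$$m_k(z)=\max_{\overline B_1}\big(\tilde w_k-h(\cdot-z)\big),$$
and let $Z_k\subset B_{(1+R)/2}$ be the compact set of all maximizers. At a maximizer $x$ the function $\tilde w_k$ is differentiable, and
$$z=\Psi(x):=x-\tau DH(D\tilde w_k(x)).$$
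Thus $\overline B_R\subset\Psi(Z_k)$. Where $D\tilde w_k=0$, the map $\Psi$ is the identity. On each set $Z_k\cap\{|D\tilde w_k|\ge1/j\}$ the semiconvex function $\tilde w_k$ is touched from above by paraboloids of bounded opening, so $\Psi$ is Lipschitz there.

Consider a point of such a set at which $\tilde w_k$ is twice differentiable. Let $G=D^2H(D\tilde w_k)$, and let $\ell_i$ be the eigenvalues of $G^{1/2}D^2\tilde w_kG^{1/2}$. Maximality gives $\ell_i\le1/\tau$. Put $N=n/\tau+2$ and replace each $\ell_i$ by a number slightly larger than $\max\{\ell_i,-N\}$. This produces a paraboloid touching $\tilde w_k$ from above. It satisfies \eqref{test} with $A$ independent of $k$, because $G$ has bounded condition number. Hence $\sum_i\max\{\ell_i,-N\}\ge-1$ for large $k$. By the choice of $N$ no eigenvalue was truncated, so $\sum\ell_i\ge-1$ and
$$0\le\det D\Psi=\prod_i(1-\tau\ell_i)\le e^{\tau}.$$
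The area formula now gives $|Z_k|\ge e^{-\tau}|B_R|$.

\emph{Step 2. Convergence in $L^1$.} The functions
$$\hat w_k=\min\Big\{1,\ \min_{z\in\overline B_R}\big(m_k(z)+h(\cdot-z)\big)\Big\}$$
are Lipschitz uniformly in $k$, lie above $\tilde w_k$, and equal $\tilde w_k$ on $Z_k$. Taking $R$ near $1$ and $\tau$ small, we obtain for each $j$ equi-Lipschitz majorants $\hat w_k^j\ge w_k$ with $\int_{B_1}(\hat w^j_k-w_k)\le1/j$ for large $k$.

Pass to a subsequence along which $\hat w_k^j\to\hat w^j$ uniformly for each $j$. Then $w_k$ is Cauchy in $L^1$; call its limit $w$. The upper relaxed limit $w^*(x)=\limsup_{k\to\infty,\,y\to x}w_k(y)$ satisfies $w\le w^*\le\hat w^j$ a.e., and $\int(\hat w^j-w)\le1/j$. So $w^*=w$ a.e. In the same way, along a further subsequence, $w'_k\to w'$ in $L^1$ and $w'^*=w'$ a.e.

\emph{Step 3. Uniform convergence.} Approximating $w'$ in $L^1$ by continuous functions and using the hypotheses on $\Theta_k$, we get $w_k'\circ\Theta_k\to w'$ in $L^1_{\rm loc}$. Therefore $w+w'=0$ a.e.

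By the usual stability argument, $w^*$ and $w'^*$ are bounded viscosity subsolutions of $\mathcal L=0$. Such functions are $q$-subharmonic \cite{JLM}, or subharmonic after a linear change of variables when $H$ is quadratic. Hence they are weak subsolutions and coincide everywhere with their essential upper limits \cite[Chapter 7]{HKM}. So $w$ is a weak solution, and its continuous representative satisfies $w^*=w$ and $w'^*=-w$ everywhere. Since $w_k\ge-w_k'$, the lower relaxed limits of $w_k$ and $w'_k$ are at least $w$ and $-w$. This gives locally uniform convergence.
\end{proof}

In the rescaled coordinates of a $\delta$-flat ball put
$$\bar u=\frac{u-m}{\delta^{p-1}r^p},\qquad\bar v=\frac{v+m}{\delta^{p-1}r^p}.$$
These are potentials for the cost $\bar d^p/(p\delta^{p-1})$.

\begin{lem}\label{approx}
Let $B_r(x_0)$ be $\delta$-admissible and $\delta$-flat, and set $t_\delta=(2p)^{1/p}\delta^{1/q}$. Then
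\begin{equation}\label{loc}
(x,y)\in\Gamma,\quad|x|<1-t_\delta\quad\Longrightarrow\quad\bar d(x,y)\le t_\delta .
\end{equation}
Moreover, given $\eta>0$, if $\delta$ is small in terms of $n,p,\eta$, there is a $q$-harmonic function $w$ in $B_1$ with $|w|\le1$ and $|\bar u-w|+|\bar v+w|\le\eta$ in $B_{1/2}$.
\end{lem}

\begin{proof}
Suppose \eqref{loc} fails. Move from $x$ towards $y$ along a minimizing geodesic by a distance $t$ slightly larger than $t_\delta$, reaching $x'\in B_1$. Then $\bar d(\cdot,y)^p$ decreases by at least $t^p$, so $\bar u(x')-\bar u(x)\ge t^p/(p\delta^{p-1})>2$. This is impossible.

For the second claim, take any sequence of such balls, in possibly different transport problems, with $\delta\to0$. It suffices to check that Lemma \ref{compact} applies with $H=|\xi|^q/q$, $w_k=\bar u$, $w_k'=\bar v$ and $\Theta_k=T$.

We have $\bar u+\bar v\ge0$ because $c(x,x)=0$, and $\bar u+\bar v\circ T\le0$ because $c\ge0$. The other conditions on $\Theta_k$ follow from \eqref{loc} and $T_\#\mu=\nu$. Now let $\varphi$ touch $\bar u$ or $\bar v$ from above and satisfy \eqref{test}, so that $|D\varphi|^{q-2}|D^2\varphi|\le A$ at the contact point. The associated map is $x\mapsto\exp_x(\delta|d\varphi|^{q-2}d\varphi^\sharp)$, computed with $\bar g$. By admissibility its differential at that point is
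$$I+\delta\,D^2H(D\varphi)D^2\varphi+O_A(\delta^2),$$
and the ratio of the densities is $1+O(\delta^2)$. Lemma \ref{sub} gives $\mathcal L\varphi\ge-C_A\delta$.
\end{proof}

\subsection*{Proof of Proposition \ref{alt}}
Apply Lemma \ref{approx} with $\eta=\theta^{1+\beta}$ and put $\xi=Dw(0)$. By Theorem A, $|\xi|\le C$ and
\begin{equation}\label{taylor}
|\bar u-w(0)-\xi\cdot x|+|\bar v+w(0)+\xi\cdot x|\le C\theta^{1+\beta}\le\frac\kappa2\,\theta^p\quad\text{in }B_{4\theta}.
\end{equation}
The last inequality fixes $\theta$. This is possible because $\beta>1/(q-1)=p-1$.

If $|\xi|\le\theta^{p-1}/2$, then \eqref{taylor} gives (i). Otherwise put $e=\xi/|\xi|$ and $\lambda=\delta|\xi|^{q-1}/\theta$. Then $2^{1-q}\delta\le\lambda\le C\delta/\theta\le\kappa$ for small $\delta_0$, and $\lambda^{p-1}s^p=\theta|\xi|\,\delta^{p-1}r^p$. Dividing \eqref{taylor} by $\theta|\xi|\ge\theta^p/2$ gives (ii). \qed

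\section{Lipschitz estimates at small radii}\label{small}

In case (ii) the map is close to a translation by $\lambda s$, where $\lambda$ is small. We need a regularity theorem whose threshold does not depend on $\lambda$. We state it in a form that also covers points far from the diagonal.

A \emph{chart} consists of coordinates with range $B_2$ on an open subset of $X$ and on an open subset of $Y$, smooth functions $\chi_0,\chi_1$ on these two sets, and a number $\omega>0$. Put
$$\su=\omega(u-\chi_0),\qquad\sv=\omega(v-\chi_1),\qquad\cc=\omega(c+\chi_0+\chi_1).$$
Let $E_i(x,\xi)$ be $E(x,d\chi_i(x)+\xi/\omega)$ read in these coordinates, and let $T^i_\varphi(x)=E_i(x,D\varphi(x))$. Write $\cc_0(x,y)=\cc(x,y)$ and $\cc_1(x,y)=\cc(y,x)$. Both \eqref{first} and Lemma \ref{sub} carry over to this notation.

For $0<\lambda\le1\le\Lambda$, the chart is \emph{$(\Lambda,\lambda)$-normal} if the following hold for $i=0,1$.
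\begin{enumerate}
\item[(N1)] For $|x|\le\frac32$ and $|\xi|\le\frac1\Lambda$ we have $E_i(x,\xi)=x+\lambda b_i(x,\xi)\in B_2$. The functions $b_i$ and $\cc_i(x,E_i(x,\xi))$ vanish at $\xi=0$ and have $C^3$ norm at most $\Lambda$.
\item[(N2)] $D_\xi b_0(x,0)=D_\xi b_1(x,0)$, and this matrix is symmetric and at least $I/\Lambda$.
\item[(N3)] If $P$ is a quadratic polynomial with $\|P\|\le1/\Lambda$ and $x'\in B_1$, then $P+\cc_i(\cdot,T_P^i(x'))$ attains its minimum over $B_1$ at $x'$.
\item[(N4)] $[\log F_i]_{C^{0,\alpha}(B_2)}\le\Lambda\lambda$.
\end{enumerate}

\begin{thm}\label{nondeg}
There are $\eps_*,C>0$, depending only on $n,\alpha,\Lambda$, such that the following holds. If in a $(\Lambda,\lambda)$-normal chart
$$|\su|\le\eps_*,\qquad|\sv|\le\eps_*,\qquad|\log(F_0/F_1)|\le\eps_*\lambda\qquad\text{in }B_2,$$
then $\su$ and $\sv$ have norm at most $C$ in $C^{2,\alpha}(B_{1/2})$. Moreover $T=T^0_{\su}$ and $S=T^1_{\sv}$ differ from the identity by at most $\frac18$ in $C^1(B_{1/2})$.
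\end{thm}

For $\lambda=1$ this is essentially the $\eps$-regularity theorem of \cite{DF}. We give the proof in the Appendix.

Our charts arise as follows. Suppose that $T_{\chi_0}$ is a diffeomorphism of a coordinate patch into $Y$, that $c$ is smooth near its graph, and that $d\chi_0+d_xc=0$ on the graph. Carry the coordinates over to $Y$ by $T_{\chi_0}$, and define $\chi_1$ by
$$\chi_1(T_{\chi_0}(x))=-\chi_0(x)-c(x,T_{\chi_0}(x)).$$
We call this the chart \emph{generated by} $\chi_0$. In it $\cc$ and $\cc_x$ vanish on the diagonal, hence so does $\cc_y$. Therefore $\cc_{xx}=-\cc_{xy}=\cc_{yy}=:W$ there. By \eqref{first}, $E_i(x,-D_x\cc_i(x,y))=y$ near the diagonal, so
\begin{equation}\label{W}
E_i(x,0)=x,\qquad D_\xi E_i(x,0)=W(x)^{-1}\qquad(i=0,1).
\end{equation}

\begin{prop}\label{lip}
There is $\kappa=\kappa(n,p,\alpha)\in(0,1)$ with the following property. If $B_s(x_0)$ is $\delta$-admissible and satisfies {\rm(ii)} of Proposition \ref{alt}, then over $B_{s/2}(x_0)$ the set $\Gamma$ is the graph of a $2$-Lipschitz map of class $C^{1,\alpha}$.
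\end{prop}

\begin{proof}
Use rescaled coordinates, and put $\omega=(\lambda^{p-1}s^p)^{-1}$ and $\chi_0=m+e\cdot x/\omega$. Then $\omega c=\bar d^p/(p\lambda^{p-1})$. Note that $\delta\le C\lambda\le C\kappa$. For $|x|\le4$ and $\frac12\le|\xi|\le2$, admissibility gives
\begin{equation}\label{expn}
E(x,\xi/\omega)=x+\lambda\big(|\xi|^{q-2}\xi+O(\delta^2)\big),\qquad\omega c\big(x,E(x,\xi/\omega)\big)=\frac\lambda p|\xi|_{\bar g}^q,
\end{equation}
with the error measured in $C^5$. So $T_{\chi_0}=\id+\lambda e+O(\lambda\delta^2)$, and $\chi_0$ generates a chart. In the original rescaled coordinates, $\omega(\chi_1+m)=-e\cdot y+O(\lambda)$ in $C^5$.

By \eqref{W} and \eqref{expn}, conditions (N1) and (N2) hold with $\Lambda=\Lambda(n,p)$. The matrix in (N2) is $I+(q-2)e\otimes e+O(\kappa)$. The functions $\log F_i$ differ from a common constant by $O(\delta^2)=O(\kappa\lambda)$ in $C^{0,\alpha}$, which gives (N4).

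For (N3), note that $\cc(x,y)\ge\lambda^{1-p}/C-C$ when $|x-y|\ge\frac14$, while $P+\cc_i(\cdot,T^i_P(x'))$ is bounded at $x'$. For small $\kappa$ the minimum of this function over $\overline B_{3/2}$ is therefore attained at an interior point $x''$. By \eqref{first}, $T_P^i(x'')=T_P^i(x')$. Since $|DT_P^i-I|\le C\lambda<1$, we get $x''=x'$.

Finally, \eqref{tilt} gives $|\su|+|\sv|\le C\kappa$. For small $\kappa$ Theorem \ref{nondeg} applies. Composing with $T_{\chi_0}$ yields the claim.
\end{proof}

\section{Proofs of the regularity theorems}\label{proofs}

Fix $\kappa$ as in Proposition \ref{lip}. Then fix $\theta$ and $\delta\le\delta_0$ as in Proposition \ref{alt}, with $t_\delta<\frac12$.

Call $x_0\in X$ \emph{regular} if there are open sets $U\subset X$ and $V\subset Y$, with $x_0\in U$, such that
$$\Gamma\cap(U\times\overline Y)=\Gamma\cap(\overline X\times V)$$
is the graph of a bi-Lipschitz map of $U$ onto $V$ that is $C^{1,\alpha}$ near each non-fixed point.

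\begin{prop}\label{dense}
There are $\eps,L>0$ depending only on $n,p,\alpha$, and radii $r_K$ as in Theorem \ref{epsreg}, with the following property. Let $x_0\in K$ and $r\le r_K$, and suppose that
\begin{equation}\label{H}
\text{for every $z\in B_r(x_0)$ there is $(x',y')\in\Gamma$ with $x',y'\in B_{\eps r}(z)$.}
\end{equation}
Then $x_0$ is regular, and $T$ is $L$-bi-Lipschitz in $B_{r/32}(x_0)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{short}
d(x,y)\le C\eps r\quad\text{if $(x,y)\in\Gamma$ and $x$ or $y$ lies in $B_{r/2}(x_0)$.}
\end{equation}
Say $x\in B_{r/2}(x_0)$. Put $l=d(x,y)$ and $t=\min\{l,r\}/2$. Let $z$ lie at distance $t$ from $x$ on a minimizing geodesic to $y$. By \eqref{mono} and \eqref{H},
$$l^p\le(t+\eps r)^p+(l-t+\eps r)^p .$$
Fix $\eta\in(0,1)$ with $(1+\eta)^p<2^{p-1}$, and suppose $\eps r\le\eta t$. The quantity $l^p-(l-(1-\eta)t)^p$ increases with $l\ge2t$, so we obtain $2^p\le2(1+\eta)^p$, a contradiction. Thus $t<\eps r/\eta$, which proves \eqref{short} for small $\eps$.

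By \eqref{first} and \eqref{short}, $|du|,|dv|\le(C\eps r)^{p-1}$ a.e.\ in $B_{r/2}(x_0)$. Also $u(x_0)+v(y)=-c(x_0,y)$ for $y\in\Gamma(x_0)$. Hence
$$|u-u(x_0)|+|v+u(x_0)|\le C\eps^{p-1}r^p\quad\text{in }B_{r/2}(x_0).$$
Moreover $\mu(B_{r/4}(x_0))\le\nu(B_{r/4+C\eps r}(x_0))$, and likewise with $\mu,\nu$ exchanged. So $|\log(f_0/f_1)(x_0)|\le C\eps$ once $r_K$ is small. Choosing first $\eps$ and then $r_K$, we find that $B_{r/4}(x_1)$ is $\delta$-admissible and $\delta$-flat for every $x_1\in B_{r/4}(x_0)$.

Fix such an $x_1$ and iterate Proposition \ref{alt} on the radii $r_j=\theta^jr/4$. As long as $B_{r_j}(x_1)$ is $\delta$-flat, \eqref{loc} gives $\Gamma(B_{r_j/2}(x_1))\subset B_{r_j}(x_1)$. If this goes on for all $j$, then $\Gamma(x_1)=\{x_1\}$. Otherwise (ii) occurs at some radius $s=r_j$, and Proposition \ref{lip} applies in $B_{s/2}(x_1)$. In both cases
$$\operatorname{diam}\Gamma(B_t(x_1))\le Lt\quad\text{for all }t\le r/8,\qquad L=4/\theta .$$
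Thus over $B_{r/16}(x_0)$ the set $\Gamma$ is the graph of an $L$-Lipschitz map $T$, which is $C^{1,\alpha}$ near each non-fixed point. The same holds for $S$. By \eqref{short}, $T$ maps $U=B_{r/32}(x_0)$ onto the open set $V=B_{r/16}(x_0)\cap S^{-1}(U)$, with inverse $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epsreg}]
Let $z\in B_r(x_0)$. If $\eps_0$ is small compared with $\eps^{n+p}$, Chebyshev's inequality gives a set of positive measure in $B_{\eps r/2}(z)$ on which $d(x,T(x))<\eps r/2$. So \eqref{H} holds.
\end{proof}

Away from the diagonal we localize at points of twice differentiability, as in \cite{DF}.

\begin{lem}\label{alex}
Let $(x_0,y_0)\in\Gamma\cap(X\times Y)$ with $x_0\ne y_0$. Suppose that $u$ is semiconvex near $x_0$, and that $u,v$ are twice differentiable at $x_0,y_0$ respectively. Then the hypotheses of Theorem \ref{nondeg} hold, with strict inequalities, in a chart centered at $x_0$. In particular $x_0$ is regular.
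\end{lem}

\begin{proof}
At $x_0$, the function $c(\cdot,y_0)$ is touched from below by $-u-v(y_0)$. So the second difference quotients of $d^2(\cdot,y_0)$ at $x_0$ are bounded below. At a cut point they are not \cite[Proposition 2.5]{CMS}. Hence $c$ is smooth near $(x_0,y_0)$. By \eqref{first}, $c_{xy}$ is invertible there, and $E(x,\cdot)$ is the local inverse of $-c_x(x,\cdot)$.

Let $\chi_0$ be the second order Taylor polynomial of $u$ at $x_0$ in some coordinates, and put $J=DT_{\chi_0}(x_0)$. Let $(x,y)\in\Gamma$ with $x\to x_0$. Then $y\to y_0$, and $-c_x(x,y)$ is a subgradient of $u$ at $x$. By semiconvexity it equals $D\chi_0(x)+o(|x-x_0|)$. Thus $y-y_0=J(x-x_0)+o(|x-x_0|)$.

It follows that the graph of $J$ lies in the kernel of the nonnegative Hessian of $u+v+c$ at $(x_0,y_0)$:
$$D^2u+c_{xx}+c_{xy}J=0,\qquad c_{yx}+(D^2v+c_{yy})J=0 .$$
The second identity shows that $J$ is invertible. The first then shows that $D^2u+c_{xx}$ is positive definite. So $\chi_0$ generates a chart near $x_0$, with $\omega=1$ and $W(0)>0$. In this chart $J=I$, and the two identities read $D^2\su(0)=D^2\sv(0)=0$. Hence $\su,\sv=o(|x|^2)$. Apply Lemma \ref{sub} to both potentials with the test function $\eta|x|^2$, and let $\eta\to0$. This gives $F_0(0)=F_1(0)$.

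Now dilate both coordinate systems by $1/s$ and take $\omega=s^{-2}$. As $s\to0$, the potentials tend to zero uniformly and
$$\cc\to\tfrac12W(0)(x-y)\cdot(x-y),\qquad E_i\to x+W(0)^{-1}\xi$$
smoothly. The seminorms $[\log F_i]_{C^{0,\alpha}}$ tend to zero. So the chart is $(\Lambda,1)$-normal for a fixed $\Lambda$, with (N3) following from convexity. The smallness conditions hold for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma_X$ be the set of points of $X$ that are not regular, and put $\Sigma_Y=Y\setminus T(X\setminus\Sigma_X)$. By the definition of regular points, both sets are relatively closed, and $T$ is a homeomorphism between their complements with the stated regularity.

Let $\mathcal F=\{x\in X\cap Y:(x,x)\in\Gamma\}$ and let $K\subset X\cap Y$ be compact. If $x_0\in\Sigma_X\cap K$ and $r\le r_K$, then \eqref{H} fails. So some ball $B_{\eps r}(z)$ with $z\in B_r(x_0)$ misses $\mathcal F$. Hence, in coordinates that distort distances by at most a factor $2$, there is $N=N(n,\eps)$ with the following property. When a small cube is divided into $N^n$ equal subcubes, one of them misses $\mathcal F\cap\Sigma_X\cap K$. Iterating, and exhausting $X\cap Y$ by compact sets, we get
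$$\dim_H(\mathcal F\cap\Sigma_X)\le\frac{\log(N^n-1)}{\log N}=:n-\gamma .$$

On the open set $\{x\in X:(x,x)\notin\Gamma\}$, the function $u$ is locally a supremum of functions $-c(\cdot,y)-v(y)$ with $y$ at a positive distance. It is therefore locally semiconvex there, and twice differentiable a.e. The same is true of $v$. Since $\nu$ is absolutely continuous, almost every $x_0\in X$ either belongs to $\mathcal F$ or satisfies the hypotheses of Lemma \ref{alex} with $y_0=T(x_0)$. So $\Sigma_X$ is null. Finally $\nu(\Sigma_Y)\le\mu(\Sigma_X)=0$.
\end{proof}

\section{Sharpness of the Lipschitz estimate}\label{example}

In this section $M=\R^n$.

\begin{lem}\label{rigid}
Suppose that $T$ is $C^1$ near $0\in X$, that $T(0)=0$ and that $|\det DT(0)|>1$. Then $u$ has a local minimum at $0$.
\end{lem}

\begin{proof}
Put $\sigma=T-\id$, so that $Du=|\sigma|^{p-2}\sigma$. Let $G=D\sigma(0)\ne0$, let $V$ be the range of $G$, and let $\Pi$ be the orthogonal projection onto $V$.

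Let $\mathcal E$ be the set of limits of $\sigma(x_j)/|\sigma(x_j)|$ along sequences $x_j\to0$ with $\sigma(x_j)\ne0$. It contains every unit vector of $V$. Since $D^2u(x_j)$ is symmetric,
\begin{equation}\label{sym}
\big(I+(p-2)e\otimes e\big)G\quad\text{is symmetric for every }e\in\mathcal E .
\end{equation}
Summing over an orthonormal basis of $V$ shows that $(\dim V+p-2)G$ is symmetric, and hence so is $G$. By \eqref{sym}, every $e\in\mathcal E$ is then an eigenvector of $G$. Thus $G=\ell\,\Pi$ with $\ell\ne0$, and $\mathcal E\subset V\cup V^\perp$.

Suppose that $e\in\mathcal E\cap V^\perp$ arises from a sequence $x_j$, and take $0\ne z\in V$. The sequence $x_j+|\sigma(x_j)|z$ shows that the direction of $e+\ell z$ belongs to $\mathcal E$, which is impossible. So $\mathcal E\subset V$. Consequently, near $0$, the field $\sigma$ vanishes wherever $\Pi\sigma$ does.

By \eqref{mono}, $|\ell|^p\le1+|1+\ell|^p$, so $\ell\ge-1$. The hypothesis on the determinant now gives $\ell>0$. Near $0$ the set $\{\Pi\sigma=0\}$ is a $C^1$ graph over $V^\perp$. On this graph $Du=0$, so $u$ is constant there. Along short segments leaving the graph in directions of $V$, the function $u$ increases, because $D\sigma$ is close to $\ell\,\Pi$.
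\end{proof}

We shall use the following criterion. Let $\varphi\in C^1(\R^n)$ be supported in a ball $B$, and suppose $T_\varphi$ is injective. For each $y$, the function $\varphi+c(\cdot,y)$ attains its minimum, and by \eqref{first} it does so at $T_\varphi^{-1}(y)$. So $T_\varphi$ maps $B$ onto itself. By duality, it is optimal between any finite measure on $B$ and its image.

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1. One singular point.} Let $\alpha=\frac12\min\{q-2,1\}$. Take $\psi\in C_c^\infty(B_6)$ with
$$\psi(x',x_n)=4q|x'|^2+(x_n^2-1)^2\quad\text{in }B_5 .$$
In $B_5$ we have $\Delta_q\psi\ge|D\psi|^{q-2}$. For small $\rho>0$, put $u_0=\rho^{p-1}\psi$. Then $T_0=T_{u_0}=\id+\rho|D\psi|^{q-2}D\psi$ is a diffeomorphism, and $f=\det DT_0$ satisfies
$$\|f-1\|_{C^{0,\alpha}}\le C\rho,\qquad f\ge1+\rho|D\psi|^{q-2}-C\rho^2|D\psi|^{2q-4}\ge1\quad\text{in }B_5 .$$
By the criterion, $T_0$ is optimal from $f$ to $1$ on $B_6$.

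Choose $\zeta\in C_c^\infty(B_6)$ with mean zero and $\zeta=1$ in $B_5$. For small $t>0$, let $T_t$ be the optimal map from $f+t\zeta$ to $1$ on $B_6$, with potentials $u_t,v_t$ normalized by $u_t(0)=u_0(0)$. These potentials are equi-Lipschitz, and every limit of them as $t\to0$ is an optimal pair for $t=0$. So they converge uniformly to $u_0$ and its conjugate. The transport costs converge too.

For small $\rho$ and $t$, the proof of Theorem \ref{epsreg} shows that every point of $\overline B_4$ is regular for $T_t$. In particular $u_t\in C^1(B_4)$. On the annulus $\{2\le|x|\le4\}$ we have $D\psi\ne0$. Apply Lemma \ref{alex} there to $T_0$. In the resulting charts the hypotheses of Theorem \ref{nondeg} persist for small $t$. Hence $u_t$ is bounded in $C^{2,\alpha}$ on the annulus, and converges there to $u_0$ in $C^{2,\alpha/2}$.

We claim that $T_t\notin C^1(B_2)$ for small $t>0$. Otherwise $|\det DT_t|=f+t>1$ in $B_2$, and by Lemma \ref{rigid} every critical point of $u_t$ in $B_2$ is a local minimum. Let $m$ be the least level for which $e_n$ and $-e_n$ lie in the same component of $Z=\{u_t\le m\}\cap\overline B_2$. The function $\psi$ vanishes at $\pm e_n$ and is at most $1$ on the segment between them. It is at least $1$ on $\{x_n=0\}\cap\overline B_2$ and at least $9$ on $\partial B_2$. Therefore
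$$u_t(\pm e_n)<m<\min_{\partial B_2}u_t .$$
Let $\Omega$ be the component of $\{u_t<m\}\cap B_2$ containing $e_n$. Points of $\partial\Omega$ are not local minima, so $Du_t\ne0$ there. Hence $\overline\Omega$ is open and closed in $Z$, and $-e_n\in\Omega$. A path in $\Omega$ from $e_n$ to $-e_n$ contradicts the minimality of $m$.

\emph{Step 2. Localization.} Let $\chi\in C_c^\infty(B_4)$ equal $1$ in $B_3$, and put $u^\rho=u_0+\chi(u_t-u_0)$, with $t$ small in terms of $\rho$. The map $T^\rho=T_{u^\rho}$ equals $T_t$ in $B_3$. Outside $B_2$ it is within $C\rho$ of the identity in $C^{1,\alpha/2}$. So it is a proper local homeomorphism of $\R^n$, hence a homeomorphism. It is locally bi-Lipschitz and is not $C^1$ in $B_2$. It pushes its Jacobian $f^\rho$, which equals $f+t$ in $B_3$, forward to $1$. Both $u^\rho$ and $f^\rho-1$ are supported in $B_6$, and
$$\|u^\rho\|_{C^1}\le C\rho^{p-1},\qquad\|f^\rho-1\|_{C^{0,\alpha/2}}\le C\rho .$$

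\emph{Step 3. Gluing.} Let $K\subset B_{1/2}$ be compact, nowhere dense and of positive measure. Choose disjoint closed balls $\overline B_{6r_j}(x_j)\subset B_1\setminus K$, with $r_j\to0$, that accumulate at every point of $K$. With small $\rho_j\le r_j$, set
$$\varphi(x)=\sum_jr_j^p\,u^{\rho_j}\Big(\frac{x-x_j}{r_j}\Big),\qquad f_0(x)=1+\sum_j(f^{\rho_j}-1)\Big(\frac{x-x_j}{r_j}\Big).$$
Then $\varphi\in C^1$ and $0<f_0\in C^{0,\alpha/2}$. The map $T_\varphi$ is a rescaled copy of $T^{\rho_j}$ on the $j$th ball and is the identity elsewhere. So it is injective and pushes $f_0$ forward to $f_1=1$. By the criterion it is the optimal map. It is not $C^1$ in any neighborhood of any point of $K$.
\end{proof}

\section{Appendix: Uniform estimates for nondegenerate costs}

We prove Theorem \ref{nondeg} by improvement of flatness, as in \cite{S,DF}, with Lemma \ref{compact} providing the compactness. Constants depend only on $n,\alpha,\Lambda$. We argue at the origin; the argument is the same at every point of $B_{1/2}$. Write $T_\varphi$ for $T^0_\varphi$.

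Let $P$ be a quadratic polynomial with $\|P\|$ small. By (N1), $\|T_P-\id\|_{C^2}\le C\lambda\|P\|$. Define $P'$ on $T_P(B_1)$ by
$$P'(T_P(x))=-P(x)-\cc(x,T_P(x)).$$
Then $\|P'\|_{C^2}\le C\|P\|$ by (N1). By (N3),
\begin{equation}\label{conj}
P(x)+P'(y)+\cc(x,y)\ge0,\quad\text{with equality for }y=T_P(x).
\end{equation}
Hence $T^1_{P'}=T_P^{-1}$ by \eqref{first}. Introduce the defects
$$\mathcal D^i_\varphi=\frac1\lambda\log\frac{F_{1-i}(T^i_\varphi)\det DT^i_\varphi}{F_i}\qquad(i=0,1).$$
Then $\mathcal D^1_{P'}\circ T_P=-\mathcal D^0_P$, and $[\mathcal D^0_P]_{C^{0,\alpha}}\le C$ by (N1) and (N4). We call $(P,r,\eps)$ \emph{flat} if
$$|\su-P|\le\eps r^2\quad\text{and}\quad|(\sv-P')\circ T_P|\le\eps r^2\quad\text{in }B_r .$$

\begin{lem}\label{improve}
There are $\vartheta\in(0,\frac12)$ and $\eps_1,C_1>0$ with the following property. Suppose that $(P,r,\eps)$ is flat and
$$\|P\|\le\eps_1,\qquad\eps\le\eps_1,\qquad r^\alpha+|\mathcal D^0_P(0)|\le\eps_1\eps .$$
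Then there is a quadratic polynomial $Q$ with $\|Q\|\le C_1$ such that $\tilde P=P+\eps r^2Q(\cdot/r)$ satisfies $\mathcal D^0_{\tilde P}(0)=0$, and $(\tilde P,\vartheta r,\vartheta^\alpha\eps)$ is flat.
\end{lem}

\begin{proof}
Let $w$ solve $\tr(aD^2w)=0$ in $B_1$, with $|w|\le1$ and a constant matrix $a$ obeying the bounds in (N1) and (N2). Let $Q_0$ be its second order Taylor polynomial at $0$. By interior estimates we can fix $C_1$ and $\vartheta$ so that always
$$\|Q_0\|\le C_1-1,\qquad|w-Q_0|\le\tfrac12\vartheta^{2+\alpha}\quad\text{in }B_\vartheta .$$

Suppose the lemma fails along a sequence of charts with $\eps_1\to0$. We omit the index, and assume $D_\xi b_0(0,0)\to a$. On $\overline B_1$ put
$$\bar w(x)=\frac{(\su-P)(rx)}{\eps r^2},\qquad\bar w'(x)=\frac{(\sv-P')(T_P(rx))}{\eps r^2}.$$
We check the hypotheses of Lemma \ref{compact} for $H=\frac12a\xi\cdot\xi$. The equality case of \eqref{conj} gives $\bar w+\bar w'\ge0$.

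Let $|D\varphi(x)|+|D^2\varphi(x)|\le A$ at some $x\in B_1$, and put $\Phi=P+\eps r^2\varphi(\cdot/r)$. At the point $rx$, (N1) gives
$$T_\Phi=T_P+O(\lambda\eps r),\qquad DT_\Phi=DT_P+\lambda\eps\big(aD^2\varphi(x)+o(1)\big).$$
We have $DT_P\to I$, $r^\alpha=o(\eps)$ and $\mathcal D^0_P(rx)=o(\eps)$. With (N4) this yields
\begin{equation}\label{lin}
\mathcal D^0_\Phi(rx)=\eps\big(\tr(aD^2\varphi(x))+o(1)\big),
\end{equation}
uniformly for fixed $A$.

Now put $\Phi'=P'+\eps r^2\varphi(T_P^{-1}(\cdot)/r)$. At $T_P(rx)$ we have $D\Phi'=DP'+O(\eps r)$ and $D^2\Phi'=D^2P'+\eps(D^2\varphi(x)+o(1))$. By (N2), the same computation shows that $\mathcal D^1_{\Phi'}(T_P(rx))$ also has the expansion \eqref{lin}. By Lemma \ref{sub}, both $\bar w$ and $\bar w'$ are asymptotic subsolutions.

Next let $(x,y)\in\Gamma$ with $|x|<(1-2\sqrt\eps)r$. We do not yet know that $y$ lies in the chart, but $\cc(\cdot,y)$ is defined up to an additive constant. Let $x'$ minimize $P+\cc(\cdot,y)+|\cdot-x|^2$ over $\overline B_r$. Since $x$ minimizes $\su+\cc(\cdot,y)$, flatness gives $|x'-x|^2\le2\eps r^2$. So $x'$ is an interior point, and by \eqref{first},
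$$y=E_0\big(x',DP(x')+2(x'-x)\big)=T_P(x)+O(\sqrt\eps\,r).$$
Therefore $\Theta(x)=T_P^{-1}(T(rx))/r$ maps $B_{1-C\sqrt\eps}$ into $B_1$ and tends uniformly to the identity. It satisfies $|\Theta^{-1}(Z)|\le C|Z|$, because $T_\#\mu=\nu$ and the densities are comparable. By \eqref{conj}, $\bar w+\bar w'\circ\Theta\le0$.

Lemma \ref{compact} now gives $\bar w\to w$ and $\bar w'\to-w$ locally uniformly, with $w$ as in the first paragraph. Since $\tr(aD^2Q_0)=0$, formula \eqref{lin} and the intermediate value theorem provide numbers $t\to0$ such that $Q=Q_0+t|x|^2$ yields $\mathcal D^0_{\tilde P}(0)=0$. The required bound for $\su-\tilde P$ holds far along the sequence.

For the dual bound, let $x\in B_{\vartheta r}$ and write $y=T_{\tilde P}(x)=T_P(x')$. Then $|x'-x|\le C\eps r$. Applying \eqref{conj} to both $P$ and $\tilde P$, we get
$$-(\tilde P-P)(x')\le\tilde P'(y)-P'(y)\le-(\tilde P-P)(x).$$
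Hence $(\sv-\tilde P')(y)=\eps r^2\big((Q_0-w)(x/r)+o(1)\big)$. So $(\tilde P,\vartheta r,\vartheta^\alpha\eps)$ is eventually flat, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
Fix a small $\eps\le\eps_1$. Define $r_0$ by $2r_0^\alpha=\eps_1\eps$, and put $\eps_*=\min\{\eps r_0^2,\eps_1\eps/2\}$. Then $(0,r_0,\eps)$ satisfies the hypotheses of Lemma \ref{improve}.

Iterating, we obtain flat triples $(P_j,\vartheta^jr_0,\vartheta^{j\alpha}\eps)$ with $\|P_{j+1}-P_j\|\le C\vartheta^{j\alpha}\eps$. The hypotheses persist, because $\|P_j\|\le C\eps\le\eps_1$ when $\eps$ is small. Summing the increments gives a limit $P_\infty$ with
$$\|P_\infty\|\le C\eps,\qquad|\su(x)-P_\infty(x)|\le C|x|^{2+\alpha}\quad\text{in }B_{r_0}.$$
The same expansion holds at every point of $B_{1/2}$ and, by symmetry, for $\sv$. Hence both potentials are bounded in $C^{2,\alpha}(B_{1/2})$, with first and second derivatives at most $C\eps$. By \eqref{first}, $T=T^0_{\su}$ and $S=T^1_{\sv}$ there. By (N1), these maps are within $C\eps\le\frac18$ of the identity in $C^1$.
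\end{proof}

\end{document}
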